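\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\allowdisplaybreaks
\renewcommand{\S}{{\mathbb S}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\W}{{\mathcal W}}

\begin{document}

\title[Sharp asymptotics of the Green energy]{Sharp asymptotics of the minimal Green energy on $\mathbb{S}^n$ and on compact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the minimal Green energy of $N$ points on $\S^n$, $n\geq3$, divided by $N^{2-2/n}$, has a limit. Up to a power of the volume, this limit is the same for all compact Riemannian $n$--manifolds. We compute it for $n=8$ and $n=24$, and we give explicit lower bounds that improve the one of Beltr\'an and Lizarte in every dimension. The proof also gives the second term of the minimal Riesz $s$--energy on $\S^n$ for $0<s<n$.
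\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $\M$ be a compact connected Riemannian $n$--manifold without boundary, of volume $V$. Its Green function satisfies $-\operatorname{div}\nabla G(p,\cdot)=\delta_p-1/V$ and has zero mean. This paper is about the following question on the Green energy $E_\M(p_1,\ldots,p_N)=\sum_{i\neq j}G(p_i,p_j)$.

\begin{problem}\label{prob}
For $n\geq3$, does $N^{-2+2/n}\min E_{\S^n}(p_1,\ldots,p_N)$ converge as $N\to\infty$? If so, what is the limit?
\end{problem}

\noindent A lower bound of order $-N^{2-2/n}$ holds on every $\M$, see \cite{Steinerberger}. Let $V_n=\operatorname{vol}(\S^n)$ and let $\rho_n=(n/V_{n-1})^{1/n}$ be the radius of the ball of volume one in $\R^n$. Beltr\'an and Lizarte \cite{BL} proved that
\begin{equation}\label{eq:BL}
E_{\S^n}(p_1,\ldots,p_N)\geq-\frac{n\rho_n^2}{n^2-4}\,V_n^{2/n-1}N^{2-2/n}+o(N^{2-2/n}).
\end{equation}
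Their argument goes back to Lieb and Narnhofer \cite{LN}, through \cite{Lauritsen}, and was extended to projective spaces in \cite{BTL}. For $n=2$, the corresponding bound was improved by Marzo \cite{Marzo}, and the exact constant now follows from \cite{BS} and \cite{OAI1}. For $n\geq3$ we know of no improvement of \eqref{eq:BL} on the sphere. In $\R^3$, the Lieb--Narnhofer constant $1.4507\ldots$ has recently been lowered by about $5\cdot10^{-23}$, as a consequence of P\'alsson's work on the more general Lieb--Oxford inequality \cite{Palsson}.

\medskip

We show that the limit in Problem \ref{prob} exists. More precisely, on every $\M$,
$$
\min E_\M(p_1,\ldots,p_N)=\W_n\,V^{2/n-1}N^{2-2/n}+o(N^{2-2/n}),
$$
where $\W_n$ is the infimum of the Coulomb energy per point of periodic configurations in $\R^n$ (Theorem \ref{th:main}). We then prove that $\W_n>-n\rho_n^2/(n^2-4)$ for all $n\geq3$, with an explicit gain, and we obtain the following values (Theorems \ref{th:exact} and \ref{th:bounds}).
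$$
\begin{array}{c|c|c}
n&\text{lower bound for $\W_n$ in \eqref{eq:BL}}&\text{this paper}\\ \hline
3&-0.23090\ldots&-0.23056<\W_3<-0.22985\\
4&-0.15005\ldots&-0.14952<\W_4<-0.14898\\
8&-0.09393\ldots&\W_8=-15\zeta(3)/(2\pi^4)=-0.09255\ldots\\
24&-0.07063\ldots&\W_{24}=-0.06769\ldots\\
n\to\infty&-1/(2\pi e)&-1/(2\pi^2)-o(1)\leq\W_n\leq-1/(4\pi e)+o(1)
\end{array}
$$
The ground state energy of three--dimensional jellium is $2\pi\W_3$ (see \cite{LLS19}), so the first line raises its lower bound from $-1.4508$ to $-1.4487$. We do not determine $\W_n$ for $n\neq8,24$. For $n=3$, one expects the value $2\pi\W_3=-1.4442\ldots$ of the body--centered cubic lattice. This is Wigner's conjecture, which is known only among lattices \cite{MN}.

\medskip

The same proof applies to Riesz kernels. There the order of the second term of the energy is known (see \cite{BGHM} and its references). We obtain the existence of its coefficient, and its value in the special dimensions, as conjectured in \cite{KS,BHS}. Expansions of this kind are known for confined gases in $\R^n$, by a screening method \cite{RS,PS17}. Our proof does not use screening. It goes through the uniform electron gas of \cite{LLS18}, whose energy was identified with that of jellium in \cite{CP,LLS19}.

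\section{The Green function and its Euclidean model}

\subsection{Admissible kernels}
Let $n\geq2$, $0<s<n$ and $\alpha=(n-s)/2$. The Green energy corresponds to $s=n-2$, $\alpha=1$. We use $\widehat f(\xi)=\int f(v)e^{-2\pi i\langle v,\xi\rangle}dv$, and we write radial functions also as functions of the radius. Let
$$
h_t(v)=(4\pi t)^{-n/2}e^{-|v|^2/4t},\qquad\widehat h_t(\xi)=e^{-4\pi^2t|\xi|^2},\qquad\phi_T=\int_0^Th_t\,t^{\alpha-1}dt,
$$
and
$$
\phi(v)=\phi_\infty(v)=c_{n,s}|v|^{-s},\qquad c_{n,s}=\frac{\Gamma(s/2)}{4^{\alpha}\pi^{n/2}}.
$$
For $s=n-2$, $\phi$ is the Newtonian kernel of $\R^n$. The Riemannian distance on $\M$ is denoted by $d=d(p,q)$.

\begin{definition}
A symmetric kernel $K$ on $\M$, continuous off the diagonal and equal to $+\infty$ on it, is \emph{$s$--admissible} if the following hold.
\begin{enumerate}[(K1)]
\item $\int_\M K(p,q)dq=0$ for all $p$, and $K(p,q)/\phi(d)\to1$ uniformly as $d\to0$.
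\item For small $\tau>0$ we have $K=K_\tau+P_\tau-c_\tau$, where $K_\tau\geq0$, $P_\tau$ is positive semidefinite, $P_\tau(p,p)\leq C\tau^{-s/2}$, and $c_\tau$ is a number. As $\tau\to0$, $c_\tau\sim\tau^\alpha/(\alpha V)$ and, for each fixed $D$,
$$
K_\tau(p,q)\geq(1-o(1))\phi_\tau(d)\quad\text{uniformly for }d\leq D\sqrt\tau.
$$
\end{enumerate}
\end{definition}

\begin{prop}\label{prop:adm}
The following kernels are $s$--admissible:
\begin{enumerate}[i)]
\item $\int_0^\infty(H_t(p,q)-1/V)\,t^{\alpha-1}dt$, where $H_t$ is the heat kernel of $\M$. For $s=n-2$ this is the Green function.
\item $c_{n,s}(\|p-q\|^{-s}-I_s)$ on $\S^n$, where $I_s$ is the mean value of $\|p-q\|^{-s}$.
\end{enumerate}
\end{prop}
\begin{proof}
See Appendix \ref{app:heat}.
\end{proof}

\subsection{Periodic configurations}
A periodic configuration of density one is a set $X=\{x_1,\ldots,x_N\}+\Lambda$, where $\Lambda\subset\R^n$ is a lattice of covolume $N$ and the $x_i$ are distinct modulo $\Lambda$. Consider the nonnegative measures
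$$
g_X=\frac1N\sum_{i=1}^N\sum_{y\in X\setminus\{x_i\}}\delta_{y-x_i},\qquad
S_X=\sum_{\xi\in\Lambda^*\setminus\{0\}}\Big|\frac1N\sum_{j=1}^Ne^{2\pi i\langle\xi,x_j\rangle}\Big|^2\delta_\xi.
$$
If $f$ and $\widehat f$ are continuous and $O((1+|v|)^{-n-1})$, Poisson summation gives
\begin{equation}\label{eq:poisson}
f(0)+\int f\,dg_X=\widehat f(0)+\int\widehat f\,dS_X.
\end{equation}
We define
$$
\Theta_X(t)=\int h_t\,dg_X,\qquad W_s(X)=\int_0^\infty(\Theta_X(t)-1)\,t^{\alpha-1}dt,\qquad\W_{n,s}=\inf_XW_s(X).
$$
The integral converges by \eqref{eq:poisson}. For $n\geq3$ we write $W=W_{n-2}$ and $\W_n=\W_{n,n-2}$. If $X=\Lambda$ is a lattice of covolume one, splitting the integral at $t=1$ gives the classical formula
\begin{equation}\label{eq:epstein}
W_s(\Lambda)=c_{n,s}\,\zeta_\Lambda(s),
\end{equation}
where $\zeta_\Lambda$ is the analytic continuation of $\sum_{y\in\Lambda\setminus\{0\}}|y|^{-s}$.

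\section{The sharp constant for the Green energy}

\begin{theorem}[Main result]\label{th:main}
Let $K$ be an $s$--admissible kernel on $\M$ and let $\mathcal E(N)=\min\sum_{i\neq j}K(p_i,p_j)$, the minimum being over $p_1,\ldots,p_N\in\M$. Then
$$
\mathcal E(N)=\W_{n,s}V^{-s/n}N^{1+s/n}+o(N^{1+s/n}).
$$
In particular, for $n\geq3$,
$$
\min E_{\S^n}(p_1,\ldots,p_N)=\W_nV_n^{2/n-1}N^{2-2/n}+o(N^{2-2/n}).
$$
\end{theorem}

Put $L=(N/V)^{1/n}$ and $Q_R=(-R/2,R/2)^n$. Define
$$
u(R)=\inf_Y\ \E\sum_{v\neq v'\in Y}\phi(v-v')-\iint_{Q_R\times Q_R}\phi(v-v')\,dv\,dv',\qquad u_*=\inf_{R>0}\frac{u(R)}{R^n},
$$
where $Y$ runs over the random finite subsets of $Q_R$ of intensity one, that is, with $\E\,\#(Y\cap A)=|A|$ for all Borel $A\subset Q_R$. The number of points of $Y$ is not fixed. A Poisson process shows that $u(R)\leq0$.

We will prove that $\mathcal E(N)/(NL^s)\to u_*$, and then that $u_*=\W_{n,s}$. For the upper bound we paste independent copies of $Y$ on $\M$. For the lower bound we produce a good $Y$ by looking at a minimizer through a random window. The latter needs two lemmas.

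Let $z\in\M$ be uniformly distributed and, given $z$, let $F:\R^n\to T_z\M$ be a uniformly distributed linear isometry. Put $v_p=LF^{-1}\exp_z^{-1}(p)$ if $d(z,p)$ is less than the injectivity radius, and $v_p=\infty$ otherwise. For $f:\R^n\to\R$, let $f^\sharp$ be the average over rotations of $v\mapsto\int f(y)f(y+v)dy$.

\begin{lemma}\label{lem:window}
The following hold as $N\to\infty$, uniformly in $p,q\in\M$.
\begin{enumerate}[i)]
\item On any fixed ball, the law of $v_p$ has density $(1+o(1))/N$. If $v_p$ and $v_q$ lie in that ball, then $|v_p-v_q|=(1+o(1))Ld(p,q)$.
\item If $f\in C_c^\infty(\R^n)$ or $f=1_{Q_R}$, then $N\,\E[f(v_p)f(v_q)]=f^\sharp(Ld(p,q))+o(1)$. The error is zero when $Ld(p,q)$ exceeds a constant depending on $f$.
\end{enumerate}
\end{lemma}
\begin{proof}
See Section \ref{sec:window}.
\end{proof}

Let $\chi_R=R^{-n}(1_{Q_R})^\sharp$, so that $0\leq\chi_R\leq1=\chi_R(0)$ and $\chi_R(v)=\chi_1(v/R)$. Let $\psi=\phi-\phi_1$. This is a continuous function, and
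$$
\widehat\psi(\xi)=\int_1^\infty e^{-4\pi^2t|\xi|^2}t^{\alpha-1}dt
$$
is integrable, decays rapidly at infinity, and is comparable to $|\xi|^{-2\alpha}$ for $|\xi|\leq1$.

\begin{lemma}\label{lem:conv}
For $\xi\neq0$ we have $\widehat\psi*\widehat\chi_R(\xi)\to\widehat\psi(\xi)$ as $R\to\infty$. Moreover, for all $R\geq1$,
$$
0\leq\widehat\psi*\widehat\chi_R(\xi)\leq C\min\{|\xi|^{-2\alpha},|\xi|^{-n-1}\}.
$$
\end{lemma}
\begin{proof}
See Section \ref{sec:conv}.
\end{proof}

The proof of Theorem \ref{th:main} has five steps.

\begin{enumerate}[(A)]
\item \emph{The upper bound.} Set $\mathcal E(0)=\mathcal E(1)=0$. Adding a uniformly distributed point to a minimizer shows that $\mathcal E(k)$ is nonincreasing, hence nonpositive. Deleting a random point shows that $\mathcal E(k)/(k(k-1))$ is nondecreasing for $k\geq2$. Therefore
\begin{equation}\label{eq:mono}
\mathcal E(k)\geq\mathcal E(N)\max\Big\{1,\frac{k(k-1)}{N(N-1)}\Big\},\qquad k\geq0,\ N\geq2.
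\end{equation}
Fix $\varepsilon>0$, $R>0$ and a random set $Y\subset Q_R$ of intensity one with $U=\E\sum_{v\neq v'}\phi(v-v')<\infty$. Then $\E(\#Y)^2<\infty$. Write $J=\iint_{Q_R\times Q_R}\phi$.

Every point of $\M$ has a neighborhood with a volume preserving chart that changes distances by a factor in $[1-\varepsilon,1+\varepsilon]$: in normal coordinates $y$, replace $y_1$ by the integral of the volume density with respect to $y_1$. Cover $\M$, up to a null set, by finitely many disjoint open sets, each inside one such chart. In each chart, take those cubes of a grid of side $R/L$ that lie in the corresponding open set. There are $(1+o(1))N/R^n$ cubes in total.

Place a translated copy of $Y/L$ in each cube and a Poisson process of intensity $L^n$ in the rest of $\M$, all independent. The resulting set has constant intensity $L^n$. Its cardinality $\mathcal N$ has mean $N$ and variance $O(N)$. The pairs that do not lie in a common cube contribute to the expected energy exactly as they do to $L^{2n}\iint_{\M\times\M}K=0$. So the expected energy is the sum over the cubes $Q$ of
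$$
\E\sum_{p\neq q\text{ in }Q}K(p,q)-L^{2n}\iint_{Q\times Q}K\leq L^s\big(U-J+C\varepsilon(U+J)\big),
$$
where we used (K1) and took $N$ large. On the other hand, the expected energy is at least $\E\,\mathcal E(\mathcal N)$. By \eqref{eq:mono} this is at least $(1+o(1))\mathcal E(N)$, because $\mathcal N/N\to1$ in $L^2$. Letting $N\to\infty$, then $\varepsilon\to0$, and optimizing $Y$ and $R$, we get
$$
\limsup_{N\to\infty}\frac{\mathcal E(N)}{NL^s}\leq u_*.
$$

\item \emph{The pair correlation of minimizers.} Let $p_1,\ldots,p_N$ be a minimizer. Let $g_N$ be the rotation invariant measure on $\R^n$ such that
$$
\int f\,dg_N=\frac1N\sum_{i\neq j}f(Ld(p_i,p_j))\quad\text{for radial }f.
$$
By (K2), $\mathcal E(N)\geq\sum_{i\neq j}K_\tau(p_i,p_j)-N^2c_\tau-CN\tau^{-s/2}$. Take $\tau=T/L^2$ and note that $\phi_\tau(d)=L^s\phi_T(Ld)$ and $\int\phi_T=T^\alpha/\alpha$. For fixed $T$ and $D$ we obtain
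\begin{equation}\label{eq:lowerN}
0\geq\frac{\mathcal E(N)}{NL^s}\geq(1-o(1))\int_{|v|<D}\phi_T\,dg_N-\int\phi_T-CT^{-s/2}-o(1),
\end{equation}
with $C$ independent of $T$ and $D$. The function $\phi_T/\phi$ is positive and continuous on $\R^n$, with value $1$ at the origin. Hence the measures $\phi\,g_N$ are uniformly bounded on compact sets.

Pass to a subsequence along which $\mathcal E(N)/(NL^s)$ tends to its lower limit $\ell$, and $\phi\,g_N$ converges vaguely. Write the limit as $a\delta_0+\phi\,g$, with $g(\{0\})=0$. Then $g_N\to g$ vaguely, since $1/\phi$ is continuous and vanishes at $0$. We abbreviate $\int f\,dg-\int f\,dv$ as $\int f\,d(g-1)$. Letting $N\to\infty$ and then $D\to\infty$ in \eqref{eq:lowerN} gives $\int\phi_T\,dg<\infty$ and
\begin{equation}\label{eq:lowerT}
\ell\geq a+\int\phi_T\,d(g-1)-CT^{-s/2}\qquad\text{for all }T>0.
\end{equation}

\item \emph{Passing to the Fourier side.} For real $f\in C_c^\infty(\R^n)$ let $Z=\sum_if(v_{p_i})$. By Lemma \ref{lem:window}, $\E Z\to\int f$ and $\E Z^2\to f^\sharp(0)+\int f^\sharp dg$. Since $\E Z^2\geq(\E Z)^2$ and $\int f^\sharp=(\int f)^2$, the rotation invariant distribution $\delta_0+g-1$ is positive definite. By the Bochner--Schwartz theorem it is tempered, and there is a tempered measure $S\geq0$ such that
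\begin{equation}\label{eq:parseval}
f(0)+\int f\,d(g-1)=\int\widehat f\,dS
\end{equation}
for all Schwartz functions $f$. Apply this to $h_t$, integrate against $t^{\alpha-1}dt$ over $[1,T]$, and let $T\to\infty$ in \eqref{eq:lowerT}. Monotone convergence yields
\begin{equation}\label{eq:lowerS}
\ell\geq a+\int\phi_1\,d(g-1)+\int\widehat\psi\,dS-\psi(0).
\end{equation}
In particular, $S(\{0\})=0$ and $\int_{|\xi|\leq1}|\xi|^{-2\alpha}dS<\infty$. For $t\leq1$ we have $h_t\leq t^{-n/2}h_1$, so \eqref{eq:parseval} gives $\int\widehat h_t\,dS\leq Ct^{-n/2}$. Thus $S(\{|\xi|\leq r\})\leq Cr^n$ for $r\geq1$. We conclude that the majorant in Lemma \ref{lem:conv} is integrable with respect to $S$.

\item \emph{The lower bound.} Fix $R\geq1$ and consider the random set $Y_N=\{v_{p_1},\ldots,v_{p_N}\}\cap Q_R$. By Lemma \ref{lem:window},
$$
\E\sum_{v\neq v'\in Y_N}\phi(v-v')\longrightarrow R^n\Big(a+\int\phi\chi_R\,dg\Big),
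$$
and the intensity $\varrho_N$ of $Y_N$ satisfies $|\varrho_N-1|\leq\varepsilon_N$ with $\varepsilon_N\to0$. Keep each point $v$ independently with probability $(1-\varepsilon_N)/\varrho_N(v)$, and add an independent Poisson process of intensity $\varepsilon_N$. The new set has intensity one, and its expected pair sum exceeds that of $Y_N$ by at most $2\varepsilon_N\iint_{Q_R\times Q_R}\phi$. Since $\iint_{Q_R\times Q_R}\phi=R^n\int\phi\chi_R$, we get
\begin{align*}
u_*&\leq a+\int\phi\chi_R\,d(g-1)\\
&=a+\int\phi_1\chi_R\,d(g-1)+\int\widehat\psi*\widehat\chi_R\,dS-\psi(0).
\end{align*}
The equality is \eqref{eq:parseval} for $f=\psi\chi_R$. It follows by mollification, since this function is continuous, has compact support, and has an $S$--integrable Fourier transform.

Now let $R\to\infty$. By dominated convergence and Lemma \ref{lem:conv}, the last expression tends to the right side of \eqref{eq:lowerS}. Thus $u_*\leq\ell$. Together with (A), this proves that $\mathcal E(N)/(NL^s)\to u_*$ for every $\M$ and every $s$--admissible $K$.

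\item \emph{Identification of the limit.} Take $\M=\R^n/\Lambda_0$, with $\Lambda_0$ of covolume one, and the kernel i) of Proposition \ref{prop:adm}. Its heat kernel is the periodization of $h_t$. After a dilation by $N^{1/n}$, the definition of $W_s$ gives
$$
\frac{\mathcal E(N)}{N^{1+s/n}}=\min_XW_s(X)-N^{-s/n}W_s(\Lambda_0),
$$
where $X$ runs over the configurations of density one with period $N^{1/n}\Lambda_0$. The last term removes the interaction of each point with its own translates. Letting $N\to\infty$ we get $u_*\geq\W_{n,s}$.

Conversely, any periodic $X$ of density one has period $N_0^{1/n}\Lambda_0$ for some $N_0$ and $\Lambda_0$. It competes in this minimum for all $N=k^nN_0$, so $u_*\leq W_s(X)$. Hence $u_*=\W_{n,s}$, and Theorem \ref{th:main} is proved.\qed
\end{enumerate}

\section{The value of the constant}

\subsection{Exact values}
Let $\Lambda_2$, $\Lambda_8$ and $\Lambda_{24}$ be the triangular, $E_8$ and Leech lattices, with covolume one. The universal optimality theorem of Cohn, Kumar, Miller, Radchenko and Viazovska \cite{CKMRV} says in particular that, for $n=8$ and $n=24$,
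\begin{equation}\label{eq:universal}
\Theta_X(t)\geq\Theta_{\Lambda_n}(t)\quad\text{for all $t>0$ and all periodic $X$ of density one.}
\end{equation}
For $n=2$, \eqref{eq:universal} is proved in the preprint \cite{OAI2}, which we use only for that case of Corollary \ref{cor:riesz}. Integrating \eqref{eq:universal} in $t$, as in \cite{PS20}, and using \eqref{eq:epstein}, we get $\W_{n,s}=c_{n,s}\zeta_{\Lambda_n}(s)$ in these dimensions.

\begin{theorem}\label{th:exact}
If $\tau(m)$ denotes Ramanujan's function, then
$$
\W_8=-\frac{15\,\zeta(3)}{2\pi^4},\qquad
\W_{24}=-\frac{10!}{4\pi^{12}}\cdot\frac{65520}{691\cdot2^{11}}\Big(\frac{\zeta(11)}2+\sum_{m=1}^\infty\frac{\tau(m)}{m^{11}}\Big).
$$
\end{theorem}
\begin{proof}
The theta series of these lattices \cite[Chapter 4]{CS} give
\begin{align*}
\zeta_{\Lambda_8}(2w)&=240\cdot2^{-w}\zeta(w)\zeta(w-3),\\
\zeta_{\Lambda_{24}}(2w)&=\frac{65520}{691}\,2^{-w}\Big(\zeta(w)\zeta(w-11)-\sum_{m\geq1}\tau(m)m^{-w}\Big).
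\end{align*}
Take $w=3$ and $w=11$ respectively, and use $\zeta(0)=-1/2$.
\end{proof}

Applying Theorem \ref{th:main} to the kernel ii) of Proposition \ref{prop:adm} gives the following.

\begin{corollary}\label{cor:riesz}
For $n\geq2$ and $0<s<n$,
$$
\min_{p_1,\ldots,p_N\in\S^n}\sum_{i\neq j}\frac1{\|p_i-p_j\|^s}=I_sN^2+\frac{\W_{n,s}}{c_{n,s}}V_n^{-s/n}N^{1+s/n}+o(N^{1+s/n}).
$$
For $n=2,8,24$ we have $\W_{n,s}/c_{n,s}=\zeta_{\Lambda_n}(s)$. In particular, the minimum in Thomson's problem $(n=2$, $s=1)$ is $N^2-(1.1061\ldots)N^{3/2}+o(N^{3/2})$.
\end{corollary}

\subsection{Explicit bounds}
From now on $n\geq3$, $s=n-2$ and $\lambda=n/2$. Let $j_1<j_2<\cdots$ be the positive zeros of the Bessel function $J_\lambda$, and put
$$
r_m=\frac{j_m}{2\pi\rho_n},\qquad b_m=\frac{n\,j_m^{n-2}}{2^{n-1}\Gamma(\lambda+1)^2J_{\lambda-1}(j_m)^2},
$$
$$
A(t)=\sum_{m\geq1}b_mh_t(r_m),\qquad B(t)=1-h_t(0)+\sum_{m\geq1}b_m\widehat h_t(r_m).
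$$

\begin{theorem}\label{th:bounds}
The constant $\W_n$ satisfies the following bounds.
\begin{enumerate}[i)]
\item For every $n\geq3$,
$$
\W_n\geq-\frac{n\rho_n^2}{n^2-4}+\int_0^\infty\max\{A(t)-B(t),0\}\,dt,
$$
and the integral is strictly positive.
\item $\W_3>-0.23056$ and $\W_4>-0.14952$.
\item $\displaystyle-\frac1{2\pi^2}\leq\liminf_{n\to\infty}\W_n\leq\limsup_{n\to\infty}\W_n\leq-\frac1{4\pi e}$.
\end{enumerate}
\end{theorem}
\begin{proof}
See Sections \ref{sec:alln}, \ref{sec:34} and \ref{sec:large}.
\end{proof}

The upper bounds for $\W_3$ and $\W_4$ in the introduction are \eqref{eq:epstein} for the body--centered cubic lattice (see \cite{LLS19}) and for $D_4$, which gives $-3\sqrt2\ln2/(2\pi^2)$.

The lower bounds are instances of the linear programming method of \cite{CE,CK}. Part i) uses a function of Cohn and de Courcy-Ireland \cite{CdCI} on both sides of \eqref{eq:poisson}. Their asymptotic estimate would give $-e/(16\pi)=-0.0540\ldots$ in part iii). To reach $-1/(2\pi^2)=-0.0506\ldots$ we use the following result.

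\begin{prop}\label{prop:selfdual}
For each $\eta>0$ and all large $n$ there is a continuous radial function $f\geq0$ on $\R^n$, not identically zero, with $f=O((1+|v|)^{-2n})$, $\widehat f=f$ and
$$
\int|v|^2f(v)\,dv\leq\Big(\frac1{\pi^2}+\eta\Big)n\int f(v)\,dv.
$$
\end{prop}
\begin{proof}
See Section \ref{sec:selfdual}.
\end{proof}

\section{Proof of the technical results}

\subsection{Proof of Lemma \ref{lem:window}}\label{sec:window}
Write $z=\exp_p(y/L)$ and $q=\exp_p(b/L)$, so that $|b|=Ld(p,q)$. Only bounded $y$ and $b$ matter. On bounded sets, $y$ has density $(1+o(1))/N$. Transport $F$ to $p$ along the radial geodesic. The result $F_0:\R^n\to T_p\M$ is a uniformly distributed isometry, independent of $y$, and $v_p=-F_0^{-1}y$. This gives the density of $v_p$.

In normal coordinates dilated by $L$, the dilated metric converges smoothly to the Euclidean one on bounded sets, uniformly in the center. This gives the claim on $|v_p-v_q|$, and also $v_q=v_p+F_0^{-1}b+o(1)$. Integrating first in $y$ and then in $F_0$ proves ii). For $f=1_{Q_R}$ we use here that the $o(1)$--neighborhood of $\partial Q_R$ has volume $o(1)$. The last assertion follows from the triangle inequality.\qed

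\subsection{Proof of Lemma \ref{lem:conv}}\label{sec:conv}
The function $\widehat\chi_1$ is the spherical average of $\prod_j(\sin\pi\xi_j/\pi\xi_j)^2$, so it is a bounded probability density. Consider the part of the sphere $|\xi|=r$ where $|\xi_n|\geq r/\sqrt n$. There the last factor is $O(r^{-2})$, and the area element is at most $\sqrt n\,d\xi_1\cdots d\xi_{n-1}$. So the integral of the product over this part is $O(r^{-2})$. By symmetry, $\widehat\chi_1(\xi)\leq C(1+|\xi|)^{-n-1}$, and hence
$$
\widehat\chi_R(\xi)=R^n\widehat\chi_1(R\xi)\leq C\min\{|\xi|^{-n},R^{-1}|\xi|^{-n-1}\}.
$$
Since $\widehat\psi$ is integrable and continuous away from $0$, the convergence follows. Moreover,
$$
\widehat\psi*\widehat\chi_R(\xi)\leq\sup_{|y|\geq|\xi|/2}\widehat\psi(y)+\sup_{|y|\geq|\xi|/2}\widehat\chi_R(y)\int_{|y|\leq|\xi|/2}\widehat\psi(y)\,dy.
$$
For $|\xi|\leq1$ this is at most $C|\xi|^{-2\alpha}+C|\xi|^{-n}|\xi|^{n-2\alpha}$. For $|\xi|\geq1$ it is at most $C|\xi|^{-n-1}$.\qed

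\subsection{Proof of Theorem \ref{th:bounds} i)}\label{sec:alln}
We use two published results. The first is the quadrature formula of Ben Ghanem and Frappier, as stated in \cite[Section 4]{CdCI}. If $f$ is a radial Schwartz function and $\widehat f$ is supported in $|\xi|\leq2\rho_n$, then
\begin{equation}\label{eq:BGF}
f(0)+\sum_mb_mf(r_m)-\int f=0.
\end{equation}
The second is the construction in \cite[Sections 4--6]{CdCI}. For each centered radial Gaussian $f$ there is a continuous radial function $k\leq f$, with $k=O((1+|v|)^{-n-1})$, such that $\widehat k$ is nonnegative and compactly supported and $\widehat k(0)-k(0)=\sum_mb_mf(r_m)$.

Take $f=h_t$ and apply \eqref{eq:poisson} to $k$. This gives $\Theta_X(t)\geq A(t)$. Now take $f=\widehat h_t$ and apply \eqref{eq:poisson} to $\widehat k$. This gives
$$
\int\widehat h_t\,dS_X\geq\int k\,dS_X=\widehat k(0)-k(0)+\int\widehat k\,dg_X\geq\sum_mb_m\widehat h_t(r_m),
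$$
that is, $\Theta_X(t)\geq B(t)$. Hence $\W_n\geq\int_0^\infty(\max\{A,B\}-1)\,dt$.

Next we compute $\int_0^\infty(B-1)\,dt$. The nonconstant radial Neumann eigenfunctions of the ball $|v|\leq\rho_n$ are $\Omega_n(j_m|v|/\rho_n)$, with $\Omega_n$ as in Appendix \ref{app:special}. Their eigenvalues are $4\pi^2r_m^2$. Their squared norms are $1/b_m$, because $\int_0^1xJ_{\lambda-1}(j_mx)^2dx=J_{\lambda-1}(j_m)^2/2$. So $B(t)=H^{\rm Neu}_t(0,0)-h_t(0)$, where $H^{\rm Neu}_t$ is the Neumann heat kernel of this ball.

The difference $H_t^{\rm Neu}(0,v)-h_t(v)$ solves the heat equation with zero initial data and smooth Neumann data, so it is continuous up to $t=0$. Therefore $\int_0^\infty(B-1)\,dt$ is the value at $v=0$ of $G^{\rm Neu}(0,v)-\phi(v)$, where $G^{\rm Neu}$ is the Neumann Green function with zero mean. We have $G^{\rm Neu}(0,v)=\phi(v)+|v|^2/(2n)+c$, and the zero mean condition gives
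$$
\int_0^\infty(B(t)-1)\,dt=c=-\frac{\rho_n^2}{2(n-2)}-\frac{\rho_n^2}{2(n+2)}=-\frac{n\rho_n^2}{n^2-4}.
$$

It remains to show that $A>B$ on an interval. By Lemma \ref{lem:bessel} we can choose $r_1<r<r'<2\rho_n$. Let $\beta$ be a smooth radial function, equal to $1$ for $|v|\leq r'$ and supported in $|v|<2\rho_n$. The left side of \eqref{eq:BGF} is a tempered distribution in $f$, and $B(t)$ is its value at $\widehat h_t$. It vanishes at $\widehat{\beta h_t}$, while every Schwartz seminorm of $(1-\beta)h_t$ is $O(e^{-r^2/4t})$ as $t\to0$. So $B(t)=O(e^{-r^2/4t})$. Since $A(t)\geq b_1h_t(r_1)$, we get $A(t)>B(t)$ for small $t$.\qed

\subsection{Proof of Theorem \ref{th:bounds} ii)}\label{sec:34}
Write $x=\pi|v|^2$ on both sides of the Fourier transform. Split the integral defining $W(X)$ at $t=1/(4\pi)$ and use \eqref{eq:poisson} for larger $t$. This gives
\begin{equation}\label{eq:ewald}
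4\pi W(X)=-\frac n{n-2}+\int\omega(x)e^{-x}dg_X+\int\frac{e^{-x}}x\,dS_X,
\end{equation}
where $\omega(x)=\int_0^\infty e^{-xu}(1+u)^{n/2-2}du$.

We claim that $\omega(x)\geq\kappa/(x+c)$, where $(\kappa,c)=(1,0)$ for $n=4$ and $(\kappa,c)=(169/171,127/342)$ for $n=3$. The first case is an identity. In the second, $\omega(x)=\E(x+Z)^{-1}$, where $Z$ has the gamma law of shape $1/2$, with moments $1/2$, $3/4$, $15/8$. By the Cauchy--Schwarz inequality,
$$
\omega(x)\geq\frac{(\E[7-Z])^2}{\E[(x+Z)(7-Z)^2]}=\frac{338}{342x+127}.
$$

The functions $e^{-x}$ and $(x-n/4)e^{-x}$ are eigenfunctions of the Fourier transform, with eigenvalues $1$ and $-1$. By \eqref{eq:poisson}, the measures $e^{-x}g_X$ and $e^{-x}S_X$ have the same mass $m$. Also, the mean values $x_1,x_2$ of $x$ under them satisfy $x_1+x_2=\frac n2(1+1/m)$. Jensen's inequality in \eqref{eq:ewald}, followed by the Cauchy--Schwarz inequality, gives
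\begin{equation}\label{eq:jensen}
4\pi W(X)+\frac n{n-2}\geq m\Big(\frac\kappa{x_1+c}+\frac1{x_2}\Big)\geq\frac{m(1+\sqrt\kappa)^2}{c+\frac n2(1+1/m)}.
\end{equation}
The right side increases with $m$, so we need a lower bound for $m$.

Let $M_k$ be the Laguerre polynomials of Appendix \ref{app:special}. Suppose that $P=a_0+\sum_{k\text{ odd}}a_kM_k$ is nonnegative on $[0,\infty)$, with $a_0>0$. The Fourier transform of $P(4x)e^{-x}$ is $(2a_0-P(4x))e^{-x}$, so \eqref{eq:poisson} gives
$$
2a_0(1+m)-2P(0)=\int P(4x)e^{-x}d(g_X+S_X)\geq0.
$$
Thus $m\geq P(0)/a_0-1$. For $n=3$ and $n=4$, respectively, we take
\begin{align*}
P(z)&=(z^2-62z+748)^2(z^3+19z^2+373z+3059)+149400(z-16)^2,\\
P(z)&=(z^2-66z+872)^2(z^3+20z^2+416z+3616)+337536(z-18)^2.
\end{align*}
Both are visibly nonnegative on $[0,\infty)$. Their coefficients, from $z^7$ down to $z^0$, are
\begin{gather*}
1,\ -105,\ 3357,\ -34485,\ 409720,\ -7481460,\ -79814176,\ 1749769136;\\
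1,\ -112,\ 3876,\ -44400,\ 518592,\ -10280448,\ -112047616,\ 2858910208.
\end{gather*}
By \eqref{eq:laguerre}, the coefficients of $M_2$, $M_4$ and $M_6$ vanish in both cases, and $a_0$ equals $1431270848$ and $2236647936$ respectively. Hence $m>0.2225$ for $n=3$ and $m>0.2782$ for $n=4$. Now \eqref{eq:jensen} gives $4\pi\W_3>-2.89728$ and $4\pi\W_4>-1.87891$, and the result follows.\qed

\subsection{Proof of Theorem \ref{th:bounds} iii)}\label{sec:large}
Fix $b>1$, take $f$ from Proposition \ref{prop:selfdual}, and put $f_b(v)=b^{-n}f(v/b)/\int f$. This is a radial probability density with $\widehat f_b\geq0$. Also $f_b\leq b^{-n}$, because $f\leq f(0)=\int f$. By Newton's theorem, $k=\phi-\phi*f_b$ is nonnegative and $\int k=\frac1{2n}\int|v|^2f_b$.

Consider the torus $\R^n/\Lambda$ with $\Lambda=N^{1/n}\mathbb Z^n$. Comparing Fourier coefficients, its Green function is
$$
G(p,q)=\sum_{y\in\Lambda}k(p-q+y)-\frac1N\int k+\frac1N\sum_{\xi\in\Lambda^*\setminus\{0\}}\frac{\widehat f_b(\xi)}{4\pi^2|\xi|^2}e^{2\pi i\langle\xi,p-q\rangle}.
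$$
The first term is nonnegative. The last one is continuous and positive semidefinite, and its diagonal value is a Riemann sum that tends to $\int\phi f_b$. Summing over pairs of points and using Theorem \ref{th:main}, we get
$$
\W_n\geq-\frac1{2n}\int|v|^2f_b-\int\phi f_b\geq-\frac{b^2}2\Big(\frac1{\pi^2}+\eta\Big)-\frac{b^{-n}\rho_n^2}{2(n-2)}-\frac{\rho_n^2}{n(n-2)},
$$
where we split $\int\phi f_b$ at $|v|=\rho_n$. As $\rho_n^2\sim n/(2\pi e)$, the last two terms tend to zero. Letting $b\to1$ and $\eta\to0$ proves the lower bound.

For the upper bound we condition a random lattice, as in \cite{CdCI}. By Siegel's theorem \cite{Siegel}, a random lattice $\Lambda$ of covolume one satisfies $\E\sum_{y\in\Lambda\setminus\{0\}}f(y)=\int f$ for integrable $f$. Fix $b<1$ and let $\mathcal A$ be the event that $\Lambda$ has no nonzero vector of length at most $b\rho_n$. Its complement has probability at most $b^n$. Let $t_0=b^4\rho_n^2/(2n)$. For $t\leq t_0$, the law of large numbers gives
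$$
\E[1_{\mathcal A}\Theta_\Lambda(t)]\leq\int_{|v|>b\rho_n}h_{t_0}=o(1).
$$
For $t>t_0$, using $\E\,\Theta_\Lambda(t)=1$ and \eqref{eq:poisson},
$$
\E[1_{\mathcal A}(\Theta_\Lambda(t)-1)]=\E[1_{\mathcal A^c}(1-\Theta_\Lambda(t))]\leq b^n\min\{1,h_t(0)\}.
$$
Hence $\W_n\leq\E[W(\Lambda)\mid\mathcal A]\leq-t_0+o(1)=-b^4/(4\pi e)+o(1)$. Let $b\to1$.\qed

\subsection{Proof of Proposition \ref{prop:selfdual}}\label{sec:selfdual}
We modify the Mellin transform of the Gaussian. The form of the modification, with its two measures $\nu_-$ and $\nu_+$, is taken from the determination of the exponential rate of the Cohn--Elkies bound in \cite{OAI3}. We use no result from that work.

\smallskip
\emph{The multiplier.} Fix $\varepsilon\in(0,1/2)$ and choose $\delta>0$ with $(1-2\varepsilon)e^{2\delta/\varepsilon}\leq1-\varepsilon$. For a large $\beta\geq1/\varepsilon$, let $\nu=\nu_+-\nu_-$, where
$$
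\nu_-=\frac{(1-2\varepsilon)e^{-a}}{a^2\cosh(a/2)}1_{[\varepsilon,1/\varepsilon]}(a)\,da,\qquad\nu_+=e^{-(1+\delta)\beta/2}1_{[\beta,\beta+1]}(a)\,da.
$$
Define
$$
H(\zeta)=\int\big(\cosh((\zeta-\tfrac12)a)-\cosh(a/2)\big)\,d\nu(a).
$$
This entire function is bounded on vertical strips, $H(1-\zeta)=H(\zeta)$, and $H(0)=H(1)=0$. Moreover,
$$
H'(1)=-(1-2\varepsilon)\int_\varepsilon^{1/\varepsilon}e^{-a}\tanh(a/2)\frac{da}a+O(\beta e^{-\delta\beta/2}).
$$
By Wallis' product, the integral over $(0,\infty)$ equals $\sum_{k\geq1}(-1)^{k-1}\ln(1+1/k)=\ln(\pi/2)$. So for small $\varepsilon$ and then large $\beta$ we have $e^{H'(1)}/(2\pi)<1/\pi^2+\eta$.

For $\sigma>0$ and real $\theta$, let
$$
D_\sigma(\theta)=\int_0^\infty(1-\cos\theta a)\frac{e^{-\sigma a}}{a^2}\,da=\int_0^{|\theta|}\arctan(u/\sigma)\,du.
$$
We claim that, if $\beta$ is large,
\begin{equation}\label{eq:damp}
\operatorname{Re}H(\sigma+i\theta)-H(\sigma)=-\int(1-\cos\theta a)\cosh((\sigma-\tfrac12)a)\,d\nu\leq(1-\varepsilon)D_\sigma(\theta).
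\end{equation}
For $\sigma\leq1+\delta$ we drop $\nu_+$ and use that, for $a\leq1/\varepsilon$,
$$
\frac{e^{\sigma a}\cosh((\sigma-\frac12)a)}{e^a\cosh(a/2)}=\frac{e^{(2\sigma-1/2)a}+e^{a/2}}{e^{3a/2}+e^{a/2}}\leq e^{2\delta/\varepsilon}.
$$
For $\sigma\geq1+\delta$, the integral against $\nu_-$ is at most $C_\varepsilon e^{(\sigma-1-\delta)/\varepsilon}\min\{\theta^2,1\}$. The integral against $\nu_+$ is at least $c\,e^{\delta\beta/2}e^{(\sigma-1-\delta)\beta}\min\{\theta^2,1\}$, with $c>0$ absolute, since $\int_\beta^{\beta+1}(1-\cos\theta a)da\geq1-|2\sin(\theta/2)/\theta|$. The latter dominates when $\beta$ is large, which proves the claim. From now on $H$ is fixed and $n\to\infty$.

\smallskip
\emph{A self--dual function.} With $\lambda=n/2$ and $x=\pi|v|^2$, put
$$
\Upsilon(z)=\Gamma(z)e^{\lambda H(z/\lambda)},\qquad f_0(v)=\frac1{2\pi i}\int_{\operatorname{Re}z=\lambda/2}\Upsilon(z)x^{-z}dz.
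$$
Moving the contour shows that $f_0$ is continuous and rapidly decreasing, with $f_0(0)=1$. It is real. The Fourier transform of $\Gamma(z)x^{-z}$ is $\Gamma(\lambda-z)x^{z-\lambda}$, so the symmetry of $H$ gives $\widehat f_0=f_0$. By Mellin inversion,
\begin{equation}\label{eq:moments}
\int f_0=1,\qquad\int|v|^2f_0=\frac{\Upsilon(\lambda+1)}{\pi\Gamma(\lambda)}=n\Big(\frac{e^{H'(1)}}{2\pi}+o(1)\Big).
\end{equation}
In the formula $|\Gamma(a+ib)/\Gamma(a)|^2=\prod_{k\geq0}(1+b^2/(a+k)^2)^{-1}$, take logarithms and compare the sum with an integral. This gives $|\Gamma(a+ib)|\leq\Gamma(a)e^{-D_a(b)}$. Since $D_{\lambda\sigma}(\lambda\theta)=\lambda D_\sigma(\theta)$, \eqref{eq:damp} yields
\begin{equation}\label{eq:decay}
|\Upsilon(\lambda(\sigma+i\theta))|\leq\Upsilon(\lambda\sigma)e^{-\varepsilon\lambda D_\sigma(\theta)}.
\end{equation}

\smallskip
\emph{The sign of $f_0$.} Let $\Xi(v)=(1+x/\lambda)^{-2\lambda}$. This is a mixture of Gaussians, so $\widehat\Xi\geq0$, and $\widehat\Xi$ is continuous and rapidly decreasing. For large $n$,
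\begin{equation}\label{eq:Xi}
\int\Xi=\frac{\lambda^\lambda\Gamma(\lambda)}{\Gamma(2\lambda)}\leq1,\quad\int x\,\Xi=\frac{\lambda^2}{\lambda-1}\int\Xi,\quad\int\widehat\Xi=1,\quad\int x\,\widehat\Xi=n.
\end{equation}
We consider three ranges of $x$.

First, integrating on $\operatorname{Re}z=3\lambda$ and using \eqref{eq:decay} gives $|f_0|\leq(C_1\lambda/x)^{3\lambda}$, with $C_1$ independent of $n$. Also $\Xi\geq(\lambda/2x)^{2\lambda}$ for $x\geq\lambda$. So there is a constant $C_2\geq1$ such that $|f_0|\leq e^{-\lambda}\Xi$ for $x\geq C_2\lambda$.

Second, let $\lambda/20\leq x\leq C_2\lambda$, and put $\Phi(\zeta)=\zeta\ln\zeta-\zeta+H(\zeta)$. Letting $\theta\to0$ in \eqref{eq:damp} gives $\Phi''(\sigma)\geq\varepsilon/\sigma$. Thus $\Phi'$ maps $(0,\infty)$ increasingly onto $\R$, and $x=\lambda e^{\Phi'(\sigma)}$ for some $\sigma$ in a fixed compact subset of $(0,\infty)$. Integrate on the line $z=\lambda\sigma+i\sqrt\lambda\,u$, and divide the integrand by its positive value at $u=0$. By Stirling's formula, the quotient is $e^{-\Phi''(\sigma)u^2/2}+o(1)$, uniformly in $\sigma$ and for bounded $u$. By \eqref{eq:decay}, its modulus is at most $e^{-c\min\{u^2,|u|\}}$, with $c>0$ independent of $n$ and $\sigma$. Hence $f_0>0$ in this whole range when $n$ is large.

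Third, the ball $x\leq\lambda/20$ has volume at most $(e/20)^\lambda\leq e^{-\lambda}$. Let $I=\int\max\{-f_0,0\}$. Since $\|f_0\|_\infty\leq\|f_0\|_1=1+2I$, the first two ranges give $I\leq e^{-\lambda}(1+2I)+e^{-\lambda}$. So $I\leq3e^{-\lambda}$ for large $n$. Self--duality and Lemma \ref{lem:bessel} now give
$$
f_0(v)=\int f_0(y)\,\Omega_n(2\pi|v||y|)\,dy\geq-e^{-\lambda/4}(1+I)-I\geq-2e^{-\lambda/4}.
$$
On this ball we have $\Xi\geq e^{-2x}\geq e^{-\lambda/10}$.

In all three ranges, $f_0+e^{-\lambda/8}\Xi\geq0$ for large $n$. Therefore $f=f_0+e^{-\lambda/8}(\Xi+\widehat\Xi)$ is nonnegative and self--dual. It has the required second moment by \eqref{eq:moments} and \eqref{eq:Xi}.\qed

\appendix

\section{Some special functions}\label{app:special}

\subsection{Bessel functions}
With $\lambda=n/2$, the mean value of $\cos(ry_1)$ over $y\in\S^{n-1}$ is $\Omega_n(r)=\Gamma(\lambda)(2/r)^{\lambda-1}J_{\lambda-1}(r)$.

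\begin{lemma}\label{lem:bessel}
We have $\Omega_n\geq-e^{-\lambda/4}$ for large $n$, and $r_1<2\rho_n$ for all $n\geq3$.
\end{lemma}
\begin{proof}
The function $J_{\lambda-1}$ is positive on $(0,\lambda-1]$ and bounded by $1$. So $\Omega_n\geq-\Gamma(\lambda)(2/(\lambda-1))^{\lambda-1}$, which is $-O(\sqrt\lambda\,(2/e)^\lambda)$. As $\ln(e/2)>1/4$, the first claim follows.

The second claim reads $j_1<4\Gamma(\lambda+1)^{1/\lambda}$. The number $j_1^2$ is the first Dirichlet eigenvalue of the unit ball of $\R^{n+2}$, and the test function $1-|v|^2$ gives $j_1^2\leq2(\lambda+1)(\lambda+3)$. For $n=3$ this suffices, since $22.5<16\,\Gamma(5/2)^{4/3}=23.3\ldots$

For $\lambda\geq2$ we have $j_1<\sqrt2(\lambda+2)$, so it is enough to show that $\ln\Gamma(\lambda+1)-\lambda\ln((\lambda+2)/\sqrt8)\geq0$. This function vanishes at $\lambda=2$. Its derivative is at least $\ln\sqrt8-1>0$, because $(\ln\Gamma)'(\lambda+1)>\ln(\lambda+\frac12)$ and
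$$
\ln\frac{\lambda+2}{\lambda+\frac12}\leq\frac{3/2}{\sqrt{(\lambda+2)(\lambda+\frac12)}}\leq\frac2{\lambda+2}.\qedhere
$$
\end{proof}

\subsection{Laguerre polynomials}
Let $M_k(z)=(-2)^kk!\,L_k^{(n/2-1)}(z/2)$, a monic polynomial of degree $k$. The function $M_k(4\pi|v|^2)e^{-\pi|v|^2}$ is an eigenfunction of the Fourier transform on $\R^n$ with eigenvalue $(-1)^k$, and
\begin{equation}\label{eq:laguerre}
z^j=\sum_{k=0}^j\binom jk\Big(\prod_{i=k}^{j-1}(n+2i)\Big)M_k(z).
\end{equation}

\section{Proof of Proposition \ref{prop:adm}}\label{app:heat}
Both kernels have the form $\int_0^\infty(k_t-m(t)/V)\,t^{\alpha-1}dt$. Here $k_t=H_t$ in case i), $k_t=h_t(\|p-q\|)$ in case ii), and $m(t)=\int_\M k_t(p,q)dq$. In both cases $m(t)$ is independent of $p$ and tends to $1$ as $t\to0$. The kernel $k_t$ is nonnegative and positive semidefinite, and the constants are eigenfunctions. So $k_t-m(t)/V$ is positive semidefinite with zero mean. Put
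$$
K_\tau=\int_0^\tau k_t\,t^{\alpha-1}dt,\qquad c_\tau=\frac1V\int_0^\tau m(t)\,t^{\alpha-1}dt,\qquad P_\tau=K-K_\tau+c_\tau.
$$
The bound $k_t(p,p)-m(t)/V\leq Ct^{-n/2}$ holds for all $t>0$, and it gives $P_\tau(p,p)\leq C\tau^{-s/2}$.

In case ii), the remaining properties follow from $\|p-q\|\leq d$ and $\|p-q\|/d\to1$ as $d\to0$.

In case i), the Minakshisundaram--Pleijel expansion \cite[Chapter VI]{Chavel} gives
$$
|H_t(p,q)-h_t(d)|\leq C(d+t)h_t(d)+C
$$
for $t\leq1$ and small $d$. Also, $H_t\to1/V$ exponentially fast as $t\to\infty$. Integrating in $t$ gives $K=(1+o(1))\phi(d)$ as $d\to0$, and $K_\tau\geq(1-C(d+\tau))\phi_\tau(d)-C\tau^\alpha$. Since $\phi_\tau(d)\geq\tau^{-s/2}\phi_1(D)$ for $d\leq D\sqrt\tau$, (K2) follows.\qed

\end{document}
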